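\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tB}{\widetilde{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A short proof of the intermittency bounds]
{Stochastic heat equations with multiplicative Gaussian noises:
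a short proof of the intermittency bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided moment bounds of Hu, Huang, Nualart and
Tindel for the equation $\partial_t u=\frac12\Delta u+u\dot W$, where $\dot W$
is a Gaussian noise colored in time and space. The Skorohod and Stratonovich
equations are treated together. Both upper bounds, and the integrability needed
to construct the solutions, follow from one application of Khasminskii's lemma.
The lower bound uses H\"older's inequality and a single Brownian motion. The
resulting bounds have the correct order for all times and all real moments
$k\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the moments of the solution to
\begin{equation}\label{eq:she}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\qquad t>0,\ x\in\R^d,
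\end{equation}
started from a bounded continuous function $u_0$. The noise is centered and
Gaussian, with covariance $\gamma(s-t)\Lambda(x-y)$, and the product $u\dot W$
is taken in the Skorohod or in the Stratonovich sense. Suppose that
$\gamma(t)$ is comparable to $|t|^{-\beta}$, and that $\Lambda$ is comparable to
a Riesz or fractional kernel of degree $-a$. The intermittency theorem of Hu,
Huang, Nualart and Tindel \cite[Theorem 6.4]{HHNT} is the estimate
\begin{equation}\label{eq:hhnt}
\exp\Big(c\,t^{\frac{4-2\beta-a}{2-a}}k^{\frac{4-a}{2-a}}\Big)
\le \E\big[u_{t,x}^k\big]\le
\exp\Big(C\,t^{\frac{4-2\beta-a}{2-a}}k^{\frac{4-a}{2-a}}\Big),
\end{equation}
with $a<2$ in the Skorohod case and $a<2-2\beta$ in the Stratonovich case.

\smallskip
Since the noise has no martingale structure in time, the known proofs use a
different tool for each part of \eqref{eq:hhnt}.

\smallskip\noindent$\bullet$
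The Skorohod upper bound is obtained by estimating each Wiener chaos, applying
hypercontractivity and summing the series \cite{BC,HHNT,HW}. L\^e \cite{Le}
applies hypercontractivity to the whole solution, which reduces the problem to
the second moment.

\smallskip\noindent$\bullet$
The Stratonovich upper bound requires exponential moments of
\begin{equation}\label{eq:self}
\int_0^t\!\!\int_0^t\gamma(r-v)\Lambda(B_r-B_v)\,dv\,dr ,
\end{equation}
where $B$ is a Brownian motion. In \cite{HNS,HHNT} their finiteness comes from
Le Gall's dyadic decomposition \cite{LG}. Their growth is then taken from
\cite{CHSX}. It rests on subadditivity, large deviations and a further
decomposition of the time simplex; see also \cite[Section 2]{CHSS}. For Riesz
kernels in dimension $d\ge2$, Bley and Thomas \cite{BT} bound these exponential
moments at all times by the Clark--Ocone formula and a martingale estimate.
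Their Theorems 2.2 and 2.3 are the results closest to our
Proposition~\ref{prop:exp}.

\smallskip\noindent$\bullet$
The lower bound is proved in \cite{HHNT} by confining $k$ Brownian motions in
the Feynman--Kac formula for the $k$th moment, and in \cite{HW} by Feynman
diagrams.

\smallskip\noindent
For exactly homogeneous kernels, the precise constants as $t\to\infty$ are found
in \cite{CHSX,Ch,CHSS}. We do not pursue them here.

\smallskip
Our starting point is that \eqref{eq:self} equals $\int_0^t f_r\,dr$, where
$f_r=2\int_0^r\gamma(r-v)\Lambda(B_r-B_v)\,dv$ is nonnegative and adapted. This
process depends on the whole past of $B$. However, $\Lambda$ is nonnegative
definite, so its Gaussian averages are largest at the origin, and
$\E[f_r\mid B_v,\,v\le s]$ has a \emph{deterministic} bound that is integrable
in $r>s$. Khasminskii's lemma needs nothing more, and it already gives the right
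exponents. The same computation applies to two independent paths. This replaces
all the tools listed in the first two items. We obtain the following results.

\begin{itemize}
\item[(i)] For $u_0\equiv1$, all $t>0$ and all real $k\ge2$, both solutions
satisfy
\begin{equation}\label{eq:main-intro}
\log\E\big[u_{t,x}^k\big]\asymp
t^{2-\beta-\frac a2}k^2+t^{\frac{4-2\beta-a}{2-a}}k^{\frac{4-a}{2-a}}
\end{equation}
(Theorem~\ref{thm:main}). This gives the lower bound in \eqref{eq:hhnt} for all
$t$, and the upper bound as soon as $t^{2-\beta-a/2}k$ is bounded away from zero.
The upper bound is stated in \cite{HHNT} for all $t\ge0$, but
\eqref{eq:main-intro} shows that it fails outside this range
(Remark~\ref{rem:compare}).
\item[(ii)] The same proof covers time independent noises and noises that are
white in space, which are the subject of \cite[Theorems 6.5 and 6.6]{HHNT}.
\item[(iii)] The same estimate constructs the solutions, so no result of
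\cite{HHNT} is used. We recover, in their full generality, the existence and
uniqueness of the Skorohod solution, its moment formula, and the exponential
integrability of \eqref{eq:self} \cite[Theorems 3.2, 3.6 and 4.6]{HHNT}.
\end{itemize}
As in the proof of \cite[Theorem 6.4]{HHNT}, the Stratonovich solution is the
one given by the Feynman--Kac formula. We verify that it solves the equation.
The H\"older regularity and pathwise uniqueness theorems of \cite{HHNT} are
separate results, which we neither use nor reprove.

\smallskip
The individual devices below are not new. Lemma~\ref{lem:kh} is due to
Khasminskii \cite{Kh} and Portenko \cite{Po}. It has been applied to additive
functionals of Markov processes in the polaron problem \cite{BKM} and in the
study of heat equations with time-correlated potentials \cite{Ko}. Averaging
over pairings is Hoeffding's device for $U$-statistics \cite{Ho}, and here it
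gives the even moment case of L\^e's inequality. The Feynman--Kac approximations
and their identification by duality follow \cite{HN,HNS,HHNT}, and Young
integrals appear in Feynman--Kac formulas in \cite{HL}. Our lower bound combines
the confinement idea of \cite{HHNT} with a duality argument of the kind used for
non-integer moments in \cite{CHSS}. What we have not found elsewhere is the
direct application of Khasminskii's lemma to \eqref{eq:self}, and the resulting
proof of \eqref{eq:main-intro}.

\smallskip
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:exp} contains
the key estimate. Sections~\ref{sec:sko} and~\ref{sec:str} construct the two
solutions. The main theorem is stated and proved in Section~\ref{sec:mom}.

\smallskip\noindent\textbf{Notations.}
We write $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $p_tu_0=p_t*u_0$. The
processes $B,\tB,B^1,B^2,\dots$ are independent standard Brownian motions in
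$\R^d$, independent of the noise. The expectation $\E$ and the norms
$\|\cdot\|_p$ refer to all the randomness, while $\E_B$ averages over $B$ only.
Random fields are taken in jointly measurable versions. Positive constants $c,C$
may change from line to line, and $f\asymp h$ means $ch\le f\le Ch$. Numbered
references to \cite{HHNT} are to its 2014 arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{The noise}
Let $\gamma\ge0$ be an even, locally integrable, nonnegative definite function
on $\R$. Let $\Lambda\ge0$ be a locally integrable, nonnegative definite function
on $\R^d$, or the Dirac mass $\delta_0$. Its spectral measure $\mu$ is assumed to
be tempered, and is normalized so that
\[
\Lambda_\ep(y):=(p_\ep*\Lambda)(y)
=\int_{\R^d}e^{i\xi\cdot y-\ep|\xi|^2/2}\,\mu(d\xi),\qquad\ep>0 .
\]
Set $g(r)=\Lambda_r(0)$. Then $g$ is nonincreasing and
$0\le\Lambda_r\le g(r)$. In particular,
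\begin{equation}\label{eq:max}
\E\big[\Lambda_\ep(y+B_r)\big]=\Lambda_{\ep+r}(y)\le g(r)
\qquad\text{for all }y\in\R^d,\ \ep,r>0 .
\end{equation}
We shall use the three integrals
\[
\Gamma(t)=\int_0^t\gamma(r)\,dr,\qquad K(t)=\int_0^tg(r)\,dr,\qquad
J(t)=\int_0^t\gamma(r)g(r)\,dr .
\]
The first hypothesis below is in force throughout the paper. By Fubini's theorem
it is equivalent to Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.

\begin{hypothesis}\label{hyp:dalang}
$K(t)<\infty$ for all $t>0$.
\end{hypothesis}

The moment bounds are proved under a stronger hypothesis.

\begin{hypothesis}\label{hyp:power}
There are $0\le\beta<1$ and $0<a<2$ such that $\gamma(r)\asymp r^{-\beta}$ and
$g(r)\asymp r^{-a/2}$ for $r>0$.
\end{hypothesis}

Under Hypothesis~\ref{hyp:power} we set
\[
H=1-\frac\beta2-\frac a4,\qquad \Phi(\theta)=\theta+\theta^{\frac2{2-a}} .
\]
The conditions $a<2-2\beta$, $J(t)<\infty$ and $H>\frac12$ are then equivalent.

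\begin{example}\label{ex}
Theorem 6.4 of \cite{HHNT} assumes $\gamma(r)\asymp|r|^{-\beta}$ with
$0<\beta<1$, and either $\Lambda(y)\asymp|y|^{-a}$ or
$\Lambda(y)\asymp\prod_i|y_i|^{-\eta_i}$ with $0<\eta_i<1$ and $a=\sum_i\eta_i$,
where $0<a<2$. Since $g(r)=\E[\Lambda(B_r)]$, Brownian scaling gives
Hypothesis~\ref{hyp:power} in both cases. The hypothesis also allows
$\Lambda=\delta_0$ with $d=a=1$, and the time independent noise, for which
$\gamma\equiv1$ and $\beta=0$.
\end{example}

Let $\cD$ be the space of smooth compactly supported functions on
$[0,\infty)\times\R^d$, and let $\cH$ be its completion for the inner product
\begin{align}
\langle\phi,\psi\rangle
&=\int\phi(s,y)\psi(r,z)\gamma(s-r)\Lambda(y-z)\,dy\,dz\,ds\,dr\notag\\
&=\int\widehat\phi(s,\xi)\overline{\widehat\psi(r,\xi)}\,\gamma(s-r)\,
\mu(d\xi)\,ds\,dr ,\label{eq:fourier}
\end{align}
where the Fourier transform acts in space. The space $\cH$ contains the
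measurable functions for which the first integral, with $\psi=\phi$, converges
absolutely. The noise is a centered Gaussian family $\{W(h);h\in\cH\}$ with
$\E[W(h)W(h')]=\langle h,h'\rangle$.

If $\phi\in\cD$, or if $\phi(r,y)=\1_{[0,t]}(r)\psi(y)$ with $\psi$ a Schwartz
function, then
\[
\langle h,\phi\rangle=\int h(s,y)V_\phi(s,y)\,dy\,ds,\qquad\text{where}\quad
V_\phi(s,y)=\int_0^\infty\gamma(s-r)\big(\phi(r,\cdot)*\Lambda\big)(y)\,dr .
\]
The function $V_\phi$ is bounded on $[0,t]\times\R^d$ and continuous in $y$.

\subsection{Gaussian exponentials and the Skorohod integral}
For $h\in\cH$ put $\cE(h)=\exp(W(h)-\frac12\|h\|_\cH^2)$. The Gaussian Laplace
transform gives
\begin{equation}\label{eq:gauss}
\E\Big[\prod_i\cE(h_i)\Big]=\exp\Big(\sum_{i<j}\langle h_i,h_j\rangle\Big),
\qquad \big\|e^{W(h)}\big\|_p=e^{p\|h\|_\cH^2/2}.
\end{equation}
The Malliavin derivative $D$ is given by
$DP(W(h_1),\dots,W(h_n))=\sum_i\partial_iP(W(h_1),\dots,W(h_n))h_i$, and its
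domain is denoted by $\mathbb D^{1,2}$. In particular $D\cE(h)=\cE(h)h$. The
Skorohod integral $\delta$ is the adjoint of $D$, so that
$\E[F\delta(v)]=\E[\langle DF,v\rangle]$ for $F\in\mathbb D^{1,2}$.

We use two standard density facts, both immediate from the description of
$L^2$ and $\mathbb D^{1,2}$ in \cite[Sections 1.1 and 1.2]{Nu}. Polynomials in
the variables $W(\phi)$, $\phi\in\cD$, are dense in the $L^2$ space of the noise.
The linear span of $\{\cE(\phi);\phi\in\cD\}$ is dense in $\mathbb D^{1,2}$.

\section{Exponential integrability}\label{sec:exp}

We first recall Khasminskii's lemma, in a form that requires no Markov property.

\begin{lemma}\label{lem:kh}
Let $(f_r)_{0\le r\le t}$ be bounded, nonnegative and progressively measurable
for a filtration $(\cG_r)$. Let $n\ge1$ be an integer and $\rho<1$. Suppose that
$\E[\int_s^qf_r\,dr\mid\cG_s]\le\rho$ whenever $0\le q-s\le t/n$. Then
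$\E[\exp\int_0^tf_r\,dr]\le(1-\rho)^{-n}$.
\end{lemma}

\begin{proof}
Let $q-s=t/n$. We have
\[
\exp\int_s^qf_r\,dr
=1+\sum_{m\ge1}\int_{s<r_1<\dots<r_m<q}f_{r_1}\cdots f_{r_m}\,dr_1\cdots dr_m .
\]
In the $m$th term, condition on $\cG_{r_{m-1}}$ and integrate in $r_m$. This
produces a factor at most $\rho$. Repeating the operation, we get
$\E[\exp\int_s^qf_r\,dr\mid\cG_s]\le\sum_{m\ge0}\rho^m=(1-\rho)^{-1}$. Now apply
this bound to $n$ consecutive intervals covering $[0,t]$, starting with the last.
\end{proof}

Fix $t>0$. For $B'=B$ or $B'=\tB$, define
\[
Q_\ep(B,B')=\int_0^t\!\!\int_0^t\gamma(r-v)\Lambda_\ep(B_r-B'_v)\,dv\,dr .
\]
This quantity is nonnegative and increases with $t$.

\begin{proposition}\label{prop:exp}
Let $B'=\tB$, or let $B'=B$ and assume $J(t)<\infty$. Then, for every
$\lambda>0$,
\begin{equation}\label{eq:finite}
\sup_{\ep>0}\E\big[e^{\lambda Q_\ep(B,B')}\big]<\infty .
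\end{equation}
If moreover Hypothesis~\ref{hyp:power} holds, there is a constant $C$,
independent of $\lambda$ and $t$, such that
\begin{equation}\label{eq:key}
\sup_{\ep>0}\E\big[e^{\lambda Q_\ep(B,B')}\big]
\le\exp\big(C\,\Phi(\lambda t^{2H})\big).
\end{equation}
\end{proposition}

\begin{proof}
Splitting the square along its diagonal gives $Q_\ep(B,B')=\int_0^tf_r\,dr$ with
\[
f_r=\int_0^r\gamma(r-v)\big[\Lambda_\ep(B_r-B'_v)+\Lambda_\ep(B'_r-B_v)\big]\,dv .
\]
This process is bounded, nonnegative and progressively measurable for the
filtration $(\cG_r)$ of $(B,B')$. Let $s<r$ and $v<r$. If $B'=\tB$ or $v\le s$,
the increment $B_r-B_s$ is independent of $(\cG_s,B'_v)$. In the remaining case,
$B_r-B'_v=B_r-B_v$ is independent of $\cG_s$. Hence \eqref{eq:max} yields
\[
\E\big[\Lambda_\ep(B_r-B'_v)\mid\cG_s\big]\le
\begin{cases}
g(r-s)&\text{if $B'=\tB$ or $v\le s$},\\
g(r-v)&\text{otherwise}.
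\end{cases}
\]
The same bound holds with $B$ and $B'$ exchanged. Put $j=0$ if $B'=\tB$, and
$j=J(t)$ if $B'=B$. We have shown that
\[
\E[f_r\mid\cG_s]\le2\Gamma(t)\,g(r-s)+2j .
\]
By Lemma~\ref{lem:kh},
\[
\E\big[e^{\lambda Q_\ep(B,B')}\big]\le(1-\rho_n)^{-n}
\qquad\text{whenever}\quad
\rho_n:=2\lambda\Big(\Gamma(t)K\big(\tfrac tn\big)+\frac{jt}n\Big)<1 .
\]
Since $\rho_n\to0$, this proves \eqref{eq:finite}.

Under Hypothesis~\ref{hyp:power} we have $\rho_n\le\frac12\theta n^{a/2-1}$, where
$\theta=C\lambda t^{2H}$. Choose $n=\lceil\theta^{2/(2-a)}\rceil$. Then
$\rho_n\le\frac12$, and
\[
-n\log(1-\rho_n)\le2n\rho_n\le\theta n^{a/2}
\le\theta\big(1+\theta^{\frac a{2-a}}\big)=\Phi(\theta).
\]
This is \eqref{eq:key}.
\end{proof}

\begin{remark}
Hypothesis 4.1 of \cite{HHNT} requires $\gamma(r)\le C|r|^{-\beta}$ and
$\int(1+|\xi|^{2-2\beta})^{-1}\mu(d\xi)<\infty$. It implies $J(t)<\infty$,
because $\int_0^tr^{-\beta}e^{-r|\xi|^2/2}\,dr\le C_t(1+|\xi|^{2-2\beta})^{-1}$.
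Thus \eqref{eq:finite} and Fatou's lemma give \cite[Theorem 4.6]{HHNT}. The
finiteness of $J$ is also necessary, since the mean of \eqref{eq:self} is
$2\int_0^tJ(s)\,ds$.
\end{remark}

\section{The Skorohod equation}\label{sec:sko}

We use the notion of solution of \cite[Section 2.3 and Definition 3.1]{HHNT}. A
random field $u$ is adapted if $u_{t,x}$ is measurable with respect to the noise
on $[0,t]\times\R^d$.

\begin{definition}\label{def:sko}
An adapted, square integrable random field $u$ is a mild Skorohod solution of
\eqref{eq:she} if, for every $(t,x)$, the field
$v(s,y)=\1_{[0,t]}(s)p_{t-s}(x-y)u_{s,y}$ satisfies
$\E[\|\,|v|\,\|_\cH^2]<\infty$, belongs to the domain of $\delta$, and
$u_{t,x}=p_tu_0(x)+\delta(v)$.
\end{definition}

Given $(t,x)$, write $X_s=x+B_{t-s}$ for $0\le s\le t$, and set
\[
A^\ep(s,y)=\1_{[0,t]}(s)\,p_\ep(X_s-y),\qquad
u^{\diamond,\ep}_{t,x}=\E_B\big[u_0(X_0)\,\cE(A^\ep)\big].
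\]
If $A^\ep$ and $A'^{\,\ep'}$ are built from $B$ and $B'$ respectively, then
$\langle A^\ep,A'^{\,\ep'}\rangle=Q_{\ep+\ep'}(B,B')$.

\begin{theorem}\label{thm:sko}
As $\ep\downarrow0$, $u^{\diamond,\ep}_{t,x}$ converges in every $L^p$,
$p<\infty$. The limit $u^\diamond$ is the unique mild Skorohod solution of
\eqref{eq:she}. For every even integer $k\ge2$,
\begin{equation}\label{eq:sko-up}
\|u^\diamond_{t,x}\|_k^2\le\|u_0\|_\infty^2\,
\sup_{\ep>0}\E\big[e^{(k-1)Q_\ep(B,\tB)}\big].
\end{equation}
For the functions $\phi$ considered at the end of Section 2.1,
\begin{equation}\label{eq:test}
\E\big[u^\diamond_{t,x}\,\cE(\phi)\big]
=\E\Big[u_0(X_0)\exp\int_0^tV_\phi(s,X_s)\,ds\Big].
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: Moments.}
Write $Q^{ij}=Q_{2\ep}(B^i,B^j)$. By \eqref{eq:gauss},
\begin{equation}\label{eq:moment}
\E\big[(u^{\diamond,\ep}_{t,x})^k\big]
=\E\Big[\prod_{i=1}^ku_0(x+B^i_t)\,\exp\sum_{i<j}Q^{ij}\Big].
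\end{equation}
Let $k$ be even. Each pair $\{i,j\}$ belongs to a fraction $1/(k-1)$ of the
partitions $M$ of $\{1,\dots,k\}$ into pairs. So $\sum_{i<j}Q^{ij}$ is the
average over $M$ of $(k-1)\sum_{\{i,j\}\in M}Q^{ij}$. The $k/2$ terms of the last
sum are independent. By convexity of the exponential,
\[
\E\Big[\exp\sum_{i<j}Q^{ij}\Big]\le\Big(\E\big[e^{(k-1)Q^{12}}\big]\Big)^{k/2}.
\]
Thus $u^{\diamond,\ep}$ satisfies \eqref{eq:sko-up}. By \eqref{eq:finite}, it is
bounded in every $L^p$, uniformly in $\ep$, $x$ and bounded $t$.

\smallskip\noindent\textit{Step 2: Convergence.}
Write $Q_\ep=Q_\ep(B,\tB)=\int e^{-\ep|\xi|^2/2}q(\xi)\,\mu(d\xi)$, where
\[
q(\xi)=\int_0^t\!\!\int_0^t\gamma(r-v)e^{i\xi\cdot(B_r-\tB_v)}\,dv\,dr .
\]
Centered Gaussian variables have positive characteristic functions, so
$\E[q(\xi)q(\xi')]\ge0$. Hence $\E[Q_\ep Q_{\ep'}]$ increases as $\ep$ and $\ep'$
decrease. It is bounded by \eqref{eq:finite}, so it has a finite limit, and
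$Q_\ep$ converges in $L^2$. Using \eqref{eq:finite} again for uniform
integrability, we see that
\[
\E\big[u^{\diamond,\ep}_{t,x}u^{\diamond,\ep'}_{t,x}\big]
=\E\big[u_0(x+B_t)u_0(x+\tB_t)e^{Q_{\ep+\ep'}}\big]
\]
converges as $\ep,\ep'\downarrow0$. So $u^{\diamond,\ep}_{t,x}$ converges in
$L^2$, and in every $L^p$ by Step 1. The limit is adapted and satisfies
\eqref{eq:sko-up}. Finally, \eqref{eq:gauss} gives
$\E[u^{\diamond,\ep}_{t,x}\cE(\phi)]=\E[u_0(X_0)e^{\langle A^\ep,\phi\rangle}]$,
and $\langle A^\ep,\phi\rangle\to\int_0^tV_\phi(s,X_s)\,ds$ boundedly. This
proves \eqref{eq:test}.

\smallskip\noindent\textit{Step 3: The equation.}
Let $v$ be the field of Definition~\ref{def:sko} for $u=u^\diamond$. By Step 1,
\[
\E\big[\|\,|v|\,\|_\cH^2\big]
\le C\int_0^t\!\!\int_0^t\gamma(s-r)g(2t-s-r)\,dr\,ds\le2C\,\Gamma(t)K(t)<\infty .
\]
In \eqref{eq:test}, substitute
\[
e^{\int_0^tV_\phi(r,X_r)dr}
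=1+\int_0^tV_\phi(s,X_s)\,e^{\int_0^sV_\phi(r,X_r)dr}\,ds .
\]
Given $X_s=y$, the path $(X_r)_{r\le s}$ has the law of $(y+B_{s-r})_{r\le s}$.
Applying \eqref{eq:test} at $(s,y)$, we obtain for $F=\cE(\phi)$, $\phi\in\cD$,
\[
\E\big[F\,(u^\diamond_{t,x}-p_tu_0(x))\big]
=\int_0^t\!\!\int p_{t-s}(x-y)V_\phi(s,y)\,\E[Fu^\diamond_{s,y}]\,dy\,ds
=\E[\langle DF,v\rangle].
\]
The equality of the outer terms extends by density to $F\in\mathbb D^{1,2}$.
Therefore $v$ is in the domain of $\delta$ and
$\delta(v)=u^\diamond_{t,x}-p_tu_0(x)$.

\smallskip\noindent\textit{Step 4: Uniqueness.}
Let $w$ be the difference of two solutions. Let $F=P(W(\phi_1),\dots,W(\phi_n))$
with $P$ a polynomial and $\phi_i\in\cD$, and write $DF=\sum_iF_i\phi_i$. By
duality,
\[
\E[Fw_{t,x}]=\sum_i\int_0^t\!\!\int p_{t-s}(x-y)V_{\phi_i}(s,y)\,
\E[F_iw_{s,y}]\,dy\,ds .
\]
The $F_i$ have lower degree than $F$, and vanish if $F$ is constant. By induction
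on the degree, every $w_{t,x}$ is orthogonal to all polynomials. Hence $w=0$.
\end{proof}

\begin{remark}
Letting $\ep\downarrow0$ in \eqref{eq:moment} gives the moment formula of
\cite[Theorem 3.6]{HHNT}. When $\Lambda$ is a function, Scheff\'e's lemma
identifies the limit of $Q_\ep(B,\tB)$ with
$\int_0^t\int_0^t\gamma(r-v)\Lambda(B_r-\tB_v)\,dv\,dr$.
\end{remark}

\section{The Stratonovich equation}\label{sec:str}

\subsection{The Feynman--Kac functional}
Fix $(t,x)$ and keep the notation $X$ and $A^\ep$. For $0\le s\le t$, set
$Z^\ep_s=W(\1_{[0,s]}A^\ep)$.

\begin{proposition}\label{prop:str}
Assume $J(t)<\infty$. As $\ep\downarrow0$, $Z^\ep_s$ converges in $L^2$ to a
limit $Z_s$, and $e^{Z_s^\ep}\to e^{Z_s}$ in every $L^p$, $p<\infty$. The
functional
\begin{equation}\label{eq:fk}
u^\circ_{t,x}=\E_B\big[u_0(X_0)\,e^{Z_t}\big]
\end{equation}
satisfies, for every real $k\ge1$,
\begin{equation}\label{eq:str-up}
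\|u^\circ_{t,x}\|_k\le\|u_0\|_\infty\,\sup_{\ep>0}\E\big[e^{\frac k2Q_\ep(B,B)}\big].
\end{equation}
If $u_0\ge0$, then $u^\circ_{t,x}\ge u^\diamond_{t,x}\ge0$ almost surely.
\end{proposition}

\begin{proof}
As $\ep,\ep'\downarrow0$, the covariance
\[
\E[Z^\ep_sZ^{\ep'}_s]=\int_0^s\!\!\int_0^s\gamma(r-v)g(|r-v|+\ep+\ep')\,dv\,dr
\]
increases to a limit at most $2tJ(t)$. This gives the convergence in $L^2$. Next,
$\E[e^{pZ^\ep_s}]\le\E[e^{p^2Q_{2\ep}(B,B)/2}]$ is bounded in $\ep$ by
\eqref{eq:finite}, so the exponentials converge in $L^p$. By Minkowski's
inequality and \eqref{eq:gauss},
\[
\big\|\E_B[u_0(X_0)e^{Z^\ep_t}]\big\|_k
\le\|u_0\|_\infty\,\E_B\big[e^{\frac k2\|A^\ep\|_\cH^2}\big],
\]
and \eqref{eq:str-up} follows. The last claim holds because
$e^{Z^\ep_t}\ge\cE(A^\ep)\ge0$.
\end{proof}

\subsection{Identification as a solution}
Formula \eqref{eq:fk} is the functional (4.1) of \cite{HHNT}. For completeness we
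check that it is a mild Stratonovich solution in the sense of
\cite[Definitions 5.1 and 5.2]{HHNT}. This subsection plays no role in the
estimates of Section~\ref{sec:mom}. For $\ep,\delta>0$, regularize the noise by
\[
\dot W^{\ep,\delta}_{s,y}
=W\big(\delta^{-1}\1_{[(s-\delta)_+,s]}\otimes p_\ep(y-\cdot)\big).
\]

\begin{proposition}\label{prop:mild}
Assume Hypothesis~\ref{hyp:power} with $a<2-2\beta$. Then, with limits in $L^1$,
\begin{equation}\label{eq:mild}
u^\circ_{t,x}=p_tu_0(x)+\lim_{\ep\downarrow0}\lim_{\delta\downarrow0}
\int_0^t\!\!\int p_{t-s}(x-y)\,u^\circ_{s,y}\,\dot W^{\ep,\delta}_{s,y}\,dy\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Put $Z^{\ep,\delta}_s=\int_0^s\dot W^{\ep,\delta}_{r,X_r}\,dr$. Conditioning on
$X_s$ as in Step 3 above, we see that the double integral in \eqref{eq:mild}
equals $\E_B[u_0(X_0)\int_0^te^{Z_s}\,dZ^{\ep,\delta}_s]$. So it suffices to prove
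that
\begin{equation}\label{eq:chain}
\lim_{\ep\downarrow0}\lim_{\delta\downarrow0}\int_0^te^{Z_s}\,dZ^{\ep,\delta}_s
=e^{Z_t}-1\qquad\text{in }L^1 .
\end{equation}

\smallskip\noindent\textit{Step 1: H\"older bounds.}
Considering separately $|z|\ge2\delta$ and $|z|<2\delta$, we get
\[
\delta^{-2}\int_0^\delta\!\!\int_0^\delta\gamma(z-\sigma+\sigma')\,d\sigma\,d\sigma'
\le C|z|^{-\beta}\le C\gamma(z).
\]
Hence, given $B$, the increment $Z^{\ep,\delta}_q-Z^{\ep,\delta}_s$ is centered
Gaussian with variance at most
$C\int_s^q\int_s^q\gamma(r-v)\Lambda_{2\ep}(X_r-X_v)\,dv\,dr$. This integral has
the law of $Q_{2\ep}(B,B)$ with $t$ replaced by $q-s$. Apply \eqref{eq:key}, first
with $\lambda=(q-s)^{-2H}$ and then with a fixed $\lambda$. For $p<\infty$ and
$0\le s<q\le t$ we obtain, uniformly in $\ep$ and $\delta$,
\[
\|Z^{\ep,\delta}_q-Z^{\ep,\delta}_s\|_p\le C_p(q-s)^H,\qquad
\|e^{Z^{\ep,\delta}_s}\|_p\le C_{p,t}.
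\]
Since $|e^y-e^z|\le(e^y+e^z)|y-z|$, both $Z^{\ep,\delta}$ and $e^{Z^{\ep,\delta}}$
are bounded in the H\"older space $C^H([0,t];L^2)$.

\smallskip\noindent\textit{Step 2: Passage to the limit.}
The variable $Z^{\ep,\delta}_s$ is the image under $W$ of
\[
(r,y)\longmapsto\1_{[0,s]}(r)\,\delta^{-1}
\int_r^{(r+\delta)\wedge s}p_\ep(X_v-y)\,dv .
\]
The spatial Fourier transform of this function is bounded by
$e^{-\ep|\xi|^2/2}$. As $\delta\downarrow0$, it converges for $r<s$ to that of
$A^\ep$, because $X$ is continuous. Dominated convergence in \eqref{eq:fourier}
gives $Z^{\ep,\delta}_s\to Z^\ep_s$ in $L^2$. By Step 1 and interpolation, the
convergences $Z^{\ep,\delta}\to Z^\ep\to Z$, and those of the exponentials, hold
in $C^\alpha([0,t];L^2)$ for any $\frac12<\alpha<H$.

For $\alpha>\frac12$, Young's theorem (\cite{Yo}; see \cite[Chapter 4]{FH} for
Banach spaces) states that the Riemann--Stieltjes integral
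$(Y,Z)\mapsto\int_0^tY\,dZ$ is a continuous bilinear map from
$C^\alpha([0,t];L^2)^2$ to $L^1$. Therefore the limit in \eqref{eq:chain} exists
and equals $\int_0^te^Z\,dZ$. Passing to the limit in the ordinary chain rule
$\int_0^te^{Z^{\ep,\delta}}\,dZ^{\ep,\delta}=e^{Z^{\ep,\delta}_t}-1$ shows that
this integral is $e^{Z_t}-1$.
\end{proof}

\section{Moment estimates}\label{sec:mom}

We can now prove the main theorem. By Example~\ref{ex}, it applies to all the
noises of \cite[Theorem 6.4]{HHNT}.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp:power}, and let $u$ be one of the following:
\begin{itemize}
\item[(i)] the Skorohod solution $u^\diamond$;
\item[(ii)] the Stratonovich solution $u^\circ$, in which case we assume
$a<2-2\beta$.
\end{itemize}
Set
\[
L(t,k)=k\,\Phi(kt^{2H})
=t^{2-\beta-\frac a2}k^2+t^{\frac{4-2\beta-a}{2-a}}k^{\frac{4-a}{2-a}} .
\]
There are constants $c,C>0$, depending only on $d$, $\gamma$ and $\Lambda$, such
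that for all $t\ge0$, $x\in\R^d$ and real $k\ge2$,
\begin{equation}\label{eq:main}
(\inf u_0)^k\,e^{cL(t,k)}\le\E\big[|u_{t,x}|^k\big]
\le\|u_0\|_\infty^k\,e^{CL(t,k)},
\end{equation}
where the lower bound assumes $u_0\ge0$.
\end{theorem}

\begin{proof}
The case $t=0$ is trivial, so let $t>0$ and $\theta=kt^{2H}$.

\smallskip\noindent\textit{Step 1: Upper bound.}
In case (ii), combine \eqref{eq:str-up} with \eqref{eq:key}. In case (i), combine
\eqref{eq:sko-up} with \eqref{eq:key}, after replacing $k$ by an even integer in
$[k,2k]$. Either way,
$\|u_{t,x}\|_k\le\|u_0\|_\infty\exp(C\Phi(\theta))$.

\smallskip\noindent\textit{Step 2: Reduction of the lower bound to one path.}
The solution $u^\diamond$ is linear and increasing in $u_0$, and
$u^\circ\ge u^\diamond$. So we may assume that $u=u^\diamond$ and $u_0\equiv1$.
Let $G=\int_0^t\int_0^t\gamma(s-r)\,dr\,ds$, so that $G\ge ct^{2-\beta}$. For
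$m,\tau>0$, take $\phi(r,y)=m\1_{[0,t]}(r)p_\tau(y-x)$. Then
$\|\phi\|_\cH^2=m^2Gg(2\tau)$, and \eqref{eq:gauss} gives
$\|\cE(\phi)\|_{k/(k-1)}=\exp\big(\|\phi\|_\cH^2/(2k-2)\big)$. H\"older's
inequality in \eqref{eq:test} yields
\begin{equation}\label{eq:dual}
\log\|u_{t,x}\|_k\ge
\log\E\Big[\exp\Big(m\int_0^t\!\!\int_0^t\gamma(s-r)\Lambda_\tau(B_{t-s})\,dr\,ds\Big)\Big]
-\frac{m^2G\,g(2\tau)}{2(k-1)} .
\end{equation}

\smallskip\noindent\textit{Step 3: The term $\theta$.}
Take $\tau=t$ and $m=k-1$. Since $\E[\Lambda_t(B_{t-s})]=g(2t-s)\ge g(2t)$,
Jensen's inequality in \eqref{eq:dual} gives
\[
\log\|u_{t,x}\|_k\ge\tfrac12(k-1)G\,g(2t)\ge c\,\theta .
\]

\smallskip\noindent\textit{Step 4: The term $\theta^{2/(2-a)}$.}
Let $S$ be the event that $B$ stays in the cube $(-\sqrt\tau,\sqrt\tau)^d$ up to
time $t$. Each coordinate $b$ of $B$ gives a martingale
$e^{\pi^2s/(8\tau)}\cos\big(\pi b_s/(2\sqrt\tau)\big)$, which starts at $1$ and
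vanishes when $|b_s|=\sqrt\tau$. By optional stopping,
$\bp(S)\ge e^{-d\pi^2t/(8\tau)}$.

For $y$ in the cube, the inequality $|y-z|^2\le2|y|^2+2|z|^2$ gives
$p_\tau(y-z)\ge\kappa\,p_{\tau/2}(z)$ with $\kappa=2^{-d/2}e^{-d}$. Hence
$\Lambda_\tau(y)\ge\kappa g(\tau/2)\ge\kappa g(2\tau)$. Restrict the expectation
in \eqref{eq:dual} to $S$, and take $m=\kappa(k-1)$ and $\tau=t/N$ with $N>0$
real. We get
\[
\log\|u_{t,x}\|_k\ge\frac{\kappa^2}2(k-1)G\,g(2\tau)-\frac{d\pi^2t}{8\tau}
\ge c_1\theta N^{a/2}-C_1N .
\]
For $N=(c_1\theta/2C_1)^{2/(2-a)}$, the right-hand side equals
$C_1N=c\,\theta^{2/(2-a)}$. Together with Step 3, this shows that
$\log\|u_{t,x}\|_k\ge c\,\Phi(\theta)$.
\end{proof}

\begin{remark}\label{rem:compare}
Let $u_0\equiv1$, as is implicit in \eqref{eq:hhnt}, and let $\theta=kt^{2H}$.
The exponent in \eqref{eq:hhnt} is a multiple of $k\theta^{2/(2-a)}$. So
Theorem~\ref{thm:main} gives the lower bound in \eqref{eq:hhnt} for all $t\ge0$
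and $k\ge2$. It gives the upper bound on every region $\theta\ge\theta_0>0$, in
particular for all $t\ge t_0>0$ and $k\ge2$. Since
$\theta\le1+\theta^{2/(2-a)}$, it also gives the upper bound for all $t\ge0$ with
a prefactor $C^k$.

Some such correction is necessary. By the lower bound in \eqref{eq:main},
$\log\E[u_{t,x}^k]\ge ck\theta$, and $\theta/\theta^{2/(2-a)}\to\infty$ as
$\theta\to0$. A prefactor independent of $k$ is not enough either: for
$\theta=k^{-1/2}$ we have $k\theta=\sqrt k$, whereas
$k\theta^{2/(2-a)}=o(\sqrt k)$.
\end{remark}

\begin{remark}
For $\gamma\equiv1$, the leading term of $L(t,k)$ is $(tk)^{(4-a)/(2-a)}$. For
$d=1$ and $\Lambda=\delta_0$ it is $t^{3-2\beta}k^3$, and case (ii) then requires
$\beta<\frac12$. These are the rates of \cite[Theorems 6.5 and 6.6]{HHNT}.
\end{remark}

\end{document}
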